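\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Icorr}{\mathcal{I}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand\tup[1]{\left\langle #1 \right\rangle}
\newcommand{\cube}{\{0,1\}}

\title{Optimal Exponents in the Spectral Correlation Inequality\\ for Increasing Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Liu and Liu recently proved the conjecture of Friedgut, Kahn, Kalai and Keller that $\Cov(f,g)\ge4\sum_S|S|\hat f(S)^2\hat g(S)^2$ for increasing $f,g:\cube^n\to\cube$. The constant $4$ is sharp, but we show that the linear weight is not:
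\[
\Cov(f,g)\ge\frac23\sum_{S\ne\emptyset}(|S|+1)(|S|+2)\,\hat f(S)^2\hat g(S)^2 .
\]
The new weight equals $4|S|$ on the first two levels and exceeds it on all others, and its quadratic growth is optimal. We then determine all $p,q>1$ and $\alpha\in\mathbb R$ for which
\[
\Cov(f,g)\ge c\sum_{S\ne\emptyset}|S|^\alpha|\hat f(S)|^p|\hat g(S)|^q
\]
holds with a dimension-free constant $c>0$: either $p+q>3$ and $\alpha\le(p+q)/2$, or $p+q=3$ and $\alpha\le0$. The main new tool is a moment bound for the averages of an increasing function over the cosets of a linear code.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $\cube^n$ carries the uniform probability measure, and
\[
\tup{f,g}:=\E[fg],\qquad \Cov(f,g):=\tup{f,g}-\E[f]\E[g].
\]
Addition in $\mathbb F_2^n$ is denoted by $\oplus$, the indicator vector of $T\subseteq[n]$ by $e_T$, and $e_i:=e_{\{i\}}$.

\begin{definition}
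A function on $\cube^n$ is \emph{increasing} if changing a coordinate from $0$ to $1$ never decreases its value. It is \emph{Boolean} if its values lie in $\cube$.
\end{definition}

By the Harris--Kleitman inequality~\cite{Harris,Kleitman}, increasing functions have nonnegative covariance. Talagrand~\cite{Talagrand} made this quantitative for Boolean functions. In terms of
\[
\Inf_i[f]:=\Prb[f(x)\ne f(x\oplus e_i)],\qquad \Icorr(f,g):=\sum_{i=1}^n\Inf_i[f]\Inf_i[g],
\]
he showed that $\Cov(f,g)\ge c\,\Icorr(f,g)/\log(e/\Icorr(f,g))$.

In their work on Chv\'atal's conjecture, Friedgut, Kahn, Kalai and Keller~\cite[Conjecture~5.8]{FKKK} proposed a lower bound for the covariance in terms of $\sum_S|S|\hat f(S)^2\hat g(S)^2$. Chang and Chen~\cite{ChangChen} proved it under submodularity or supermodularity assumptions. Chang~\cite{Chang} showed that the covariance is always at least twice this sum, and Chang, Liu and Liu then obtained the best constant.

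\begin{theorem}[Chang--Liu--Liu~\cite{CLLdiag}]\label{thm:CLL}
If $f,g:\cube^n\to\cube$ are increasing, then
\begin{equation}\label{eq:CLL}
\Cov(f,g)\ge4\sum_{S\ne\emptyset}|S|\hat f(S)^2\hat g(S)^2 .
\end{equation}
\end{theorem}

The same authors later proved Chv\'atal's conjecture itself~\cite{CLLchv}; see also~\cite{EFF,Keevash}. Their Theorem~1.2 implies that, for all increasing Boolean $f$ and $g$,
\begin{equation}\label{eq:chvatal}
\Cov(f,g)\ge\frac12\sum_{S\ne\emptyset}\hat g(S)^2\max_{i\in S}\Inf_i[f].
\end{equation}

The nontrivial equality cases of~\eqref{eq:CLL} are a common dictator and the two-variable AND--OR pair~\cite{CLLdiag}. They involve only Fourier levels $1$ and $2$, so they do not tell us how much weight the higher levels can carry. Our first result strengthens Theorem~\ref{thm:CLL} on every one of those levels.

\begin{theorem}\label{thm:quadratic}
If $f,g:\cube^n\to\cube$ are increasing, then
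\begin{equation}\label{eq:quadratic}
\Cov(f,g)\ge\frac23\sum_{S\ne\emptyset}(|S|+1)(|S|+2)\,\hat f(S)^2\hat g(S)^2 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:majority}
Since $\frac23(k+1)(k+2)=4k+\frac23(k-1)(k-2)$, inequality~\eqref{eq:quadratic} implies~\eqref{eq:CLL} and is an equality for the two examples above. The growth of the weight is also optimal. Let $\Maj_n$ be the indicator of $\{\sum_jx_j>n/2\}$. Its last coordinate is pivotal exactly on a middle layer of $\cube^{n-1}$, where parity is constant, so
\begin{equation}\label{eq:majority}
\bigl|\widehat{\Maj_n}([n])\bigr|=2^{-n}\binom{n-1}{\lfloor n/2\rfloor}\sim(2\pi n)^{-1/2}.
\end{equation}
Hence any weight $w\ge0$ for which $\Cov(f,g)\ge\sum_Sw(|S|)\hat f(S)^2\hat g(S)^2$ always holds satisfies $w(k)\le(\pi^2+o(1))k^2$. For $f=g=\Maj_n$, the right-hand sides of~\eqref{eq:CLL} and~\eqref{eq:chvatal} tend to $0$, while that of~\eqref{eq:quadratic} stays within a constant factor of the covariance.
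\end{remark}

The inequality can also be strengthened by lowering the powers of the Fourier coefficients. Our second result says exactly how far the weight and the powers can be pushed together.

\begin{theorem}\label{thm:range}
Let $p,q>1$ and $\alpha\in\mathbb R$. There is a constant $c=c(p,q,\alpha)>0$ such that
\begin{equation}\label{eq:range}
\Cov(f,g)\ge c\sum_{S\ne\emptyset}|S|^\alpha|\hat f(S)|^p|\hat g(S)|^q
\end{equation}
for all $n$ and all increasing $f,g:\cube^n\to\cube$ if and only if
\[
\text{\rm(i)}\quad p+q>3\ \text{ and }\ \alpha\le\frac{p+q}2,
\qquad\text{or}\qquad
\text{\rm(ii)}\quad p+q=3\ \text{ and }\ \alpha\le0 .
\]
\end{theorem}

In particular,
\[
\Cov(f,g)\ge c_p\sum_{S}\bigl(|S|\,|\hat f(S)\hat g(S)|\bigr)^p
\]
holds for every $p>3/2$ and fails for $p=3/2$.

\begin{remark}
The new part of Theorem~\ref{thm:range} is the sufficiency of (i). That of (ii) follows directly from~\eqref{eq:chvatal}. Combined with the bound $|\hat f(S)|\le\frac12|S|^{-1/2}$, inequality~\eqref{eq:chvatal} gives $\alpha=(p+q-3)/2$, and inequality~\eqref{eq:CLL} gives $\alpha=(p+q-2)/2$ when $p,q\ge2$.
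\end{remark}

Both proofs use induction with correlated restrictions. This device appears in the half-noise inequality of~\cite{Chang} and was applied to the covariance in~\cite{CLLdiag}. In those papers, the estimates for the discrete derivatives of $f$ and $g$ are valid for arbitrary $[0,1]$-valued functions. Here we need further consequences of monotonicity. For Theorem~\ref{thm:quadratic} we average the inductive step over all coordinates and use a pointwise majorant. For Theorem~\ref{thm:range} we prove the following estimate.

\begin{theorem}\label{thm:coordinate}
Let $p,q>1$ with $p+q>3$. There is a constant $C_{p,q}$ such that, for all increasing $f,g:\cube^n\to\cube$ and all $i\in[n]$,
\[
\sum_{S\ni i}|S|^{\frac{p+q}2-1}|\hat f(S)|^p|\hat g(S)|^q\le C_{p,q}\,\Inf_i[f]\,\Inf_i[g].
\]
\end{theorem}

\medskip
\noindent\emph{Organization.}
Section~\ref{sec:prelim} fixes notation and sets up the induction. Theorem~\ref{thm:quadratic} is proved in Section~\ref{sec:quadratic}. Section~\ref{sec:cosets} develops the coset estimates, from which Section~\ref{sec:range} derives Theorems~\ref{thm:range} and~\ref{thm:coordinate}. Section~\ref{sec:remarks} describes what remains open.

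\section{Preliminaries}\label{sec:prelim}

We use standard Fourier notation~\cite{ODonnell}: $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$, $\hat f(S)=\tup{f,\chi_S}$ and $\|f\|_r=(\E|f|^r)^{1/r}$. The convolution $(f*g)(z)=\E_x[f(x)g(x\oplus z)]$ has Fourier coefficients $\hat f(S)\hat g(S)$. The Laplacian is defined by $L\chi_S=|S|\chi_S$. For $t\ge0$, the noise operator $e^{-tL}$ is an average of translations, so it is a contraction in $\|\cdot\|_r$ for every $r\ge1$.

The derivative $\partial_if$ is the restriction of $f$ to $x_i=1$ minus its restriction to $x_i=0$. When convenient, we regard it as a function on $\cube^n$ that does not depend on $x_i$. Its expansion is
\begin{equation}\label{eq:derivative}
\partial_if=-2\sum_{S\ni i}\hat f(S)\chi_{S\setminus\{i\}}.
\end{equation}
For increasing Boolean $f$ and $g$ we write
\[
\beta_i:=\Inf_i[f],\qquad \delta_i:=\Inf_i[g],\qquad \kappa_i:=\tup{\partial_if,\partial_ig},\qquad \lambda_f(S):=2\sqrt{|S|}\,|\hat f(S)|.
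\]

\begin{fact}\label{fact:basic}
If $f$ is increasing and Boolean, then $\partial_if$ is Boolean with mean $\beta_i=-2\hat f(\{i\})$. Consequently $2|\hat f(S)|\le\beta_i$ for all $i\in S$, and $\lambda_f(S)^2\le\sum_{i\in S}\beta_i^2\le4\Var(f)\le1$.
\end{fact}

For $p=2$, the next two lemmas are contained in the arguments of~\cite{Chang,CLLdiag}.

\begin{lemma}\label{lem:two-point}
Let $1<p\le2$ and $\rho=(p-1)/2$. Let $\xi,\zeta$ be uniform random signs with $\E[\xi\zeta]=\rho$. For all real $a,b,c,d$,
\[
\E\bigl[|a+\xi b|^p(c+\zeta d)^2\bigr]\ge|a|^pc^2+|b|^pd^2 .
\]
\end{lemma}

\begin{proof}
Put $A_\pm=\frac12(|a+b|^p\pm|a-b|^p)$. The difference of the two sides is the quadratic form
\[
(A_+-|a|^p)c^2+2\rho A_-cd+(A_+-|b|^p)d^2 .
\]
We check that its diagonal coefficients are nonnegative and have product at least $\rho^2A_-^2$. Both $A_+$ and $|A_-|$ are symmetric and homogeneous in $|a|,|b|$, so we may take $a=1$ and $b=t\in[0,1]$.

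The coefficient $\binom pj$ is nonnegative for even $j$ and nonpositive for odd $j\ge3$. The binomial series therefore gives $A_+-1\ge p\rho t^2$ and $0\le A_-\le pt$. By the AM--GM inequality, $t^p\le1-\frac p2+\frac p2t^2$, whence
\[
A_+-t^p\ge p\rho t^2+\tfrac p2(1-t^2)\ge p\rho .
\]
The product is thus at least $p^2\rho^2t^2\ge\rho^2A_-^2$.
\end{proof}

\begin{lemma}\label{lem:induction}
Let $1<p\le2$ and $\rho=(p-1)/2$, and let $w:\mathbb Z_{\ge0}\to[0,\infty)$ satisfy $w(0)=0$. Suppose that for every $n\ge1$ and all increasing $f,g:\cube^n\to\cube$ there is some $i\in[n]$ with
\begin{equation}\label{eq:step}
\sum_{S\ni i}\bigl(w(|S|)-w(|S|-1)\bigr)|\hat f(S)|^p\hat g(S)^2\le\frac{\rho\beta_i\delta_i+(1-\rho)\kappa_i}4 .
\end{equation}
Then $\Cov(f,g)\ge\sum_Sw(|S|)|\hat f(S)|^p\hat g(S)^2$ for all increasing Boolean $f$ and $g$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take $i$ as in~\eqref{eq:step} and write $f=a+\chi_{\{i\}}b$ and $g=c+\chi_{\{i\}}d$, where $a,b,c,d$ do not depend on $x_i$. Then $b=-\frac12\partial_if$ and $d=-\frac12\partial_ig$. With $\xi,\zeta$ as in Lemma~\ref{lem:two-point},
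\[
\Cov(f,g)=\Cov(a,c)+\tup{b,d},\qquad
\E_{\xi,\zeta}\Cov(a+\xi b,c+\zeta d)=\Cov(a,c)+\rho\,\Cov(b,d).
\]
The first quantity exceeds the second by exactly the right-hand side of~\eqref{eq:step}.

The functions $a+\xi b$ and $c+\zeta d$ are restrictions of $f$ and $g$, hence increasing and Boolean. The induction hypothesis, followed by Lemma~\ref{lem:two-point} for each Fourier coefficient, gives
\begin{align*}
\E_{\xi,\zeta}\Cov(a+\xi b,c+\zeta d)
&\ge\sum_{R\not\ni i}w(|R|)\bigl(|\hat a(R)|^p\hat c(R)^2+|\hat b(R)|^p\hat d(R)^2\bigr)\\
&=\sum_Sw(|S\setminus\{i\}|)\,|\hat f(S)|^p\hat g(S)^2 .
\end{align*}
Adding~\eqref{eq:step} completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:quadratic}}\label{sec:quadratic}

In this section $f$ and $g$ are increasing and Boolean, and
\[
\eta(S):=4\hat f(S)\hat g(S),\qquad s_i:=\sqrt{\beta_i\delta_i},\qquad \Icorr:=\Icorr(f,g)=\sum_is_i^2 .
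\]
By Fact~\ref{fact:basic}, $\eta(\{i\})=s_i^2$, and $|\eta(S)|\le s_i^2$ whenever $i\in S$. By~\eqref{eq:derivative}, Cauchy--Schwarz and Parseval,
\begin{equation}\label{eq:l1}
\sum_{S\ni i,\ |S|\ge2}|\eta(S)|\le\sqrt{\beta_i(1-\beta_i)\delta_i(1-\delta_i)}\le s_i(1-s_i),
\end{equation}
where the last step uses $\beta_i+\delta_i\ge2s_i$. It follows that
\begin{equation}\label{eq:first-moment}
\sum_S|S|\eta(S)^2\le\sum_is_i^2\sum_{S\ni i}|\eta(S)|\le\sum_is_i^3 .
\end{equation}
The main point is a corresponding bound for the weight $|S|^2$.

\begin{lemma}\label{lem:second-moment}
We have $\displaystyle\sum_S|S|^2\eta(S)^2\le\Icorr^2+\frac12\sum_is_i^2(1-s_i)$.
\end{lemma}

\begin{proof}
The functions $H_i:=\partial_if*\partial_ig=\sum_{S\ni i}\eta(S)\chi_{S\setminus\{i\}}$ are nonnegative. Hence, pointwise,
\[
\Bigl|\sum_S|S|\eta(S)\chi_S\Bigr|=\Bigl|\sum_i\chi_{\{i\}}H_i\Bigr|\le\Psi:=\sum_iH_i ,
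\]
and it suffices to bound $\|\Psi\|_2^2$. We have $\hat\Psi(R)=\sum_{j\notin R}\eta(R\cup\{j\})$, and in particular $\hat\Psi(\emptyset)=\Icorr$.

Let $i\in R$, and put $B=\partial_if$ and $z=e_{[n]\setminus R}$. Then
\[
0\le(B*B)(z)=\beta_i-2\sum_{U:\ \chi_U(z)=-1}\hat B(U)^2 .
\]
Every set $U=(R\setminus\{i\})\cup\{j\}$ with $j\notin R$ occurs in this sum, so $\sum_{j\notin R}4\hat f(R\cup\{j\})^2\le\beta_i/2$. The analogous bound holds for $g$, and Cauchy--Schwarz gives $|\hat\Psi(R)|\le s_i/2$. Therefore
\[
\sum_{R\ne\emptyset}\hat\Psi(R)^2
=\sum_i\sum_{R\ni i}\frac{\hat\Psi(R)^2}{|R|}
\le\sum_i\frac{s_i}2\sum_{R\ni i}\sum_{j\notin R}\frac{|\eta(R\cup\{j\})|}{|R|}
=\sum_i\frac{s_i}2\sum_{S\ni i,\ |S|\ge2}|\eta(S)|,
\]
because each $S\ni i$ arises from $|S|-1$ pairs $(R,j)$. Now apply~\eqref{eq:l1}.
\end{proof}

The bound $\Icorr\le1$ would already give a quadratic weight. To keep the sharp values on the first two levels, we refine it.

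\begin{lemma}\label{lem:local}
For every $i\in[n]$ we have $\Icorr\le1-\frac32s_i+s_i^2+\frac12\kappa_i$.
\end{lemma}

\begin{proof}
Let $B=\partial_if$ and $D=\partial_ig$, and let $a$ and $c$ be the averages of $f$ and $g$ over $x_i$. Then $|a-\frac12|=\frac12(1-B)$ and $|c-\frac12|=\frac12(1-D)$. Since $B$ and $D$ are Boolean, $v:=a+c-1$ satisfies
\[
v^2\le\Bigl(1-\frac{B+D}2\Bigr)^2=1-\frac34(B+D)+\frac12BD .
\]
For $j\ne i$ we have $\hat v(\{j\})=-(\beta_j+\delta_j)/2$. Parseval's identity gives
\[
\Icorr-s_i^2\le\sum_{j\ne i}\hat v(\{j\})^2\le1-\frac34(\beta_i+\delta_i)+\frac12\kappa_i\le1-\frac32s_i+\frac12\kappa_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We apply Lemma~\ref{lem:induction} with $p=2$, $w(0)=0$ and $w(k)=\frac23(k+1)(k+2)$ for $k\ge1$. The increment $w(k)-w(k-1)$ is $4$ for $k=1$ and $\frac43(k+1)$ for $k\ge2$. To find one coordinate satisfying~\eqref{eq:step}, it is enough to prove the sum of these inequalities over $i$. After multiplication by $12$, that sum reads
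\begin{equation}\label{eq:summed}
\sum_is_i^4+\sum_S|S|\eta(S)^2+\sum_S|S|^2\eta(S)^2\le\frac32\sum_i(s_i^2+\kappa_i).
\end{equation}
By~\eqref{eq:first-moment} and Lemma~\ref{lem:second-moment}, and then by Lemma~\ref{lem:local}, the left-hand side is at most
\[
\sum_i\Bigl(s_i^4+s_i^3+s_i^2\,\Icorr+\frac12s_i^2(1-s_i)\Bigr)
\le\sum_i\Bigl(\frac32s_i^2+s_i^3(2s_i-1)+\frac12s_i^2\kappa_i\Bigr).
\]
The derivatives are Boolean, so $\kappa_i\ge\max\{0,\beta_i+\delta_i-1\}\ge\max\{0,2s_i-1\}$. As $s_i\le1$, we get $s_i^3(2s_i-1)+\frac12s_i^2\kappa_i\le\frac32\kappa_i$, which proves~\eqref{eq:summed}.
\end{proof}

\section{Coset averages and the large spectrum}\label{sec:cosets}

Fix an integer $m\ge3$. We write $C_m$ for constants that depend only on $m$ and may change from line to line. We view $2^{[n]}$ as a vector space over $\mathbb F_2$ under symmetric difference. For a subspace $\Gamma$, put
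\[
P_\Gamma h:=\sum_{R\in\Gamma}\hat h(R)\chi_R .
\]
Thus $P_\Gamma h(x)$ is the average of $h$ over the coset $x\oplus\Gamma^\perp$, where $\Gamma^\perp=\{z:\chi_R(z)=1\text{ for all }R\in\Gamma\}$.

\begin{lemma}[The coset estimate]\label{lem:coset}
Let $\Gamma$ be a subspace whose nonempty members all have more than $2m$ elements, and let $W=\bigcup_{R\in\Gamma}R$. For every increasing $h:\cube^n\to\cube$,
\[
\|LP_\Gamma h\|_m\le C_m\sqrt{|W|}.
\]
\end{lemma}

\begin{proof}
Write $P=P_\Gamma$. For $0<\gamma\le1$, let
\[
I_\gamma(x):=\{i:P(\partial_ih)(x)\ge\gamma\},\qquad N_\gamma(x):=|I_\gamma(x)|.
\]
We will show that
\begin{equation}\label{eq:weak}
\|N_\gamma\|_m\le C_m\gamma^{-2}.
\end{equation}
This implies the lemma. Indeed, $LPh=\frac12\sum_{i\in W}P\bigl(h-h(\cdot\oplus e_i)\bigr)$, so
\[
|LPh|\le\sum_{i\in W}P(\partial_ih)\le\int_0^1\min\{|W|,N_\gamma\}\,d\gamma ,
\]
and Minkowski's inequality gives $\|LPh\|_m\le\int_0^1\min\{|W|,C_m\gamma^{-2}\}\,d\gamma\le C_m\sqrt{|W|}$.

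Fix $\gamma$, and put $\tau=2^{-m-1}\gamma$ and $K=m\tau^{-2}$. For a function $\phi$ with $|\phi|\le1$, define
\[
Z(\phi,x):=\bigcup\bigl\{U\subseteq[n]:|U|\le m,\ |P(\chi_U\phi)(x)|\ge\tau\bigr\}.
\]
By the assumption on $\Gamma$, the characters $\chi_U$ with $|U|\le m$ are orthonormal on every coset of $\Gamma^\perp$. Bessel's inequality gives $\sum_{|U|\le m}P(\chi_U\phi)(x)^2\le1$, and hence $|Z(\phi,x)|\le K$.

Call a set $T\subseteq I_\gamma(x)$ with $|T|\le m$ \emph{good at $x$} if $T\cap Z(h,x)=\emptyset$ and $j\notin Z(\partial_ih,x)$ for all distinct $i,j\in T$. Subsets of good sets are good.

\begin{claim}\label{claim:good}
If $T\ne\emptyset$ is good at $x$, then $T$ meets $Z(h,x\oplus e_T)$.
\end{claim}

Let $\Sigma_0$ and $\Sigma_1$ be the sums of $\chi_U$ over the subsets $U\subseteq T$ of even and of odd size, respectively, so that $\Sigma_0\pm\Sigma_1=\prod_{j\in T}(1\pm\chi_{\{j\}})$. If $y$ is $0$ on $T$, then $\Sigma_0(y)=\Sigma_1(y)=2^{|T|-1}$. If $y$ is $1$ on $T$, then $\Sigma_0(y)=-\Sigma_1(y)=2^{|T|-1}$. Otherwise both vanish. Fix $i\in T$. Since $h$ is increasing, in all three cases
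\[
\Sigma_0(y)\,\partial_ih(y)\le\Sigma_1(y)\bigl(h(y\oplus e_T)-h(y)\bigr)=-(\Sigma_1h)(y\oplus e_T)-(\Sigma_1h)(y).
\]
Averaging over $y\in x\oplus\Gamma^\perp$ gives
\[
P(\Sigma_0\,\partial_ih)(x)\le|P(\Sigma_1h)(x\oplus e_T)|+|P(\Sigma_1h)(x)|.
\]
Every nonempty even subset of $T$ contains an element other than $i$, and that element lies outside $Z(\partial_ih,x)$. So the left-hand side is at least $\gamma-2^{m-1}\tau=3\gamma/4$. If $T$ were disjoint from $Z(h,x\oplus e_T)$, the right-hand side would be at most $2\cdot2^{m-1}\tau=\gamma/2$. This proves the claim.

We now count the pairs $(x,T)$ in which $T$ is good at $x$ and $|T|=m$. Given such a pair, start at $y_0=x\oplus e_T$. By Claim~\ref{claim:good} we can choose $j_1\in T\cap Z(h,y_0)$ and move to $y_1=y_0\oplus e_{j_1}=x\oplus e_{T\setminus\{j_1\}}$. Repeating this with $T\setminus\{j_1\}$, and so on, we reach $x$ after $m$ steps. The walk determines $(x,T)$, and each step from a point $y$ flips a coordinate in $Z(h,y)$. Hence there are at most $2^nK^m$ pairs.

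On the other hand, suppose that $N_\gamma(x)\ge4m^2K$, and draw $m$ independent uniform elements of $I_\gamma(x)$. They fail to form a good $m$-element set with probability at most
\[
\frac{mK+m(m-1)(K+1)}{N_\gamma(x)}\le\frac12 .
\]
So at least $N_\gamma(x)^m/(2\cdot m!)$ sets of size $m$ are good at $x$. Comparing the two counts yields
\[
\E[N_\gamma^m]\le(4m^2K)^m+2\cdot m!\,K^m,
\]
which is~\eqref{eq:weak}.
\end{proof}

We use Lemma~\ref{lem:coset} to control the large Fourier coefficients of a derivative. The dimension bound below follows the usual proof of M.-C.~Chang's lemma~\cite{MCChang}, applied to a smoothed version of the derivative.

\begin{lemma}\label{lem:spectrum}
Let $B$ be a Boolean function that is the difference of two increasing Boolean functions, and let $\beta=\E[B]$. Let $k\ge1$ and $\mu>0$, and let $\Lambda$ be a nonempty family of sets such that
\[
k\le|R|<2k\quad\text{and}\quad|\hat B(R)|\ge\frac\mu{\sqrt{2k}}\qquad\text{for all }R\in\Lambda .
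\]
Let $d$ be the dimension of the span of $\Lambda$, and put $\sigma=\sqrt{d/k}$ and $\varepsilon=1/(m-2)$. Then
\[
\sigma\le C_m\beta\mu^{-1-\varepsilon}
\qquad\text{and}\qquad
\sum_{R\in\Lambda}\hat B(R)^2\le C_m\beta\sigma\mu^{-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the span of $\Lambda$, with basis $R_1,\dots,R_d\in\Lambda$. We first construct a function $u$ with
\begin{equation}\label{eq:model}
\|u\|_1\le2\beta,\qquad\|u\|_m\le C_m\sigma,\qquad|\hat u(R)|\ge\tfrac13|\hat B(R)|\quad(R\in\Lambda).
\end{equation}
If $4md>k$, then $u=B$ works, because $\|B\|_m\le1\le2\sqrt m\,\sigma$.

Assume that $4md\le k$. For $J\subseteq[n]$, consider the subspace $\Gamma_J=\{R\setminus J:R\in\Gamma\}$. Start with $J=\emptyset$. As long as $\Gamma_J$ has a nonempty member of size at most $2m$, add the elements of that member to $J$. Each step lowers $\dim\Gamma_J$, so the process stops with $|J|\le2md\le k/2$. The members of $\Gamma_J$ are subsets of $R_1\cup\dots\cup R_d$, which has at most $2dk$ elements.

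Let $P'$ and $L'$ denote $P_{\Gamma_J}$ and $L$ acting only on the coordinates outside $J$. For each fixed value of $x_J$, apply Lemma~\ref{lem:coset} to the two increasing functions whose difference is $B$. Averaging $m$-th powers over $x_J$ gives $\|L'P'B\|_m\le C_m\sqrt{dk}$. Define
\[
u:=P'B-e^{-L'/k}P'B=\int_0^{1/k}e^{-tL'}L'P'B\,dt .
\]
The first expression shows that $\|u\|_1\le2\beta$, and the second that $\|u\|_m\le C_m\sigma$. For $R\in\Lambda$ we have $\hat u(R)=(1-e^{-|R\setminus J|/k})\hat B(R)$, and this factor is at least $1-e^{-1/2}>\frac13$. This proves~\eqref{eq:model}.

Let $m'=m/(m-1)$ and $\theta=1/(m-1)$. By H\"older's inequality,
\begin{equation}\label{eq:interpolate}
\|u\|_{m'}\le\|u\|_1^{1-\theta}\|u\|_m^\theta\le C_m\beta^{1-\theta}\sigma^\theta .
\end{equation}
The characters $\chi_{R_1},\dots,\chi_{R_d}$ are independent uniform signs. By Khintchine's inequality, the sum $X=\sum_j\operatorname{sgn}(\hat u(R_j))\chi_{R_j}$ has $\|X\|_m\le\sqrt{md}$. Hence
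\[
\frac{d\mu}{3\sqrt{2k}}\le\tup{u,X}\le\sqrt{md}\,\|u\|_{m'} .
\]
Together with~\eqref{eq:interpolate}, this gives $\mu\sigma^{1-\theta}\le C_m\beta^{1-\theta}$. As $1/(1-\theta)=1+\varepsilon$, the first assertion follows. Substituting it into~\eqref{eq:interpolate} and using $\theta(1+\varepsilon)=\varepsilon$, we obtain $\|u\|_{m'}\le C_m\beta\mu^{-\varepsilon}$. Therefore
\[
\sum_{R\in\Lambda}\hat B(R)^2\le9\|u\|_2^2\le9\|u\|_{m'}\|u\|_m\le C_m\beta\sigma\mu^{-\varepsilon}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:range} and Theorem~\ref{thm:coordinate}}\label{sec:range}

Given $p,q>1$ with $p+q>3$, choose $m\ge4$ so large that $\varepsilon=1/(m-2)$ satisfies $p,q\ge1+2\varepsilon$ and $p+q\ge3+4\varepsilon$. Then, for $x,y\in[0,1]$,
\begin{equation}\label{eq:corner}
x^py^q\le(xy)^{1+2\varepsilon}\max\{x,y\}\le x^{1+2\varepsilon}y^{2+2\varepsilon}+x^{2+2\varepsilon}y^{1+2\varepsilon}.
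\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coordinate}]
Put $B=\partial_if$, $D=\partial_ig$, $\beta=\beta_i$ and $\delta=\delta_i$. We may assume $\beta\delta>0$, since otherwise both sides vanish. For $R\subseteq[n]\setminus\{i\}$, let
\[
x_R:=\lambda_f(R\cup\{i\})=\sqrt{|R|+1}\,|\hat B(R)|,\qquad
y_R:=\lambda_g(R\cup\{i\})=\sqrt{|R|+1}\,|\hat D(R)|.
\]
These numbers lie in $[0,1]$ by Fact~\ref{fact:basic}, and the sum in the theorem equals $2^{-p-q}\sum_Rx_R^py_R^q/(|R|+1)$. By~\eqref{eq:corner} and the symmetry between $f$ and $g$, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_Rx_R^{1+2\varepsilon}y_R^{2\varepsilon}\hat D(R)^2\le C_m\beta\delta .
\end{equation}
The term $R=\emptyset$ is at most $\beta\delta$. For integers $a,b\ge1$, put $\mu=2^{-a}$, $\nu=2^{-b}$ and
\[
\mathcal L_{a,b}:=\{R\ne\emptyset:\ \mu<x_R\le2\mu,\ \nu<y_R\le2\nu\}.
\]
These families cover all other nonzero terms of~\eqref{eq:goal}. We split $\mathcal L_{a,b}$ at the size $k_0:=(\nu^2\beta\delta)^{-1}$.

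Theorem~\ref{thm:quadratic} for the pair $(g,g)$ gives $\sum_Ry_R^4\le16\sum_S|S|^2\hat g(S)^4\le24\Var(g)\le6$. So the large sets satisfy
\[
\sum_{R\in\mathcal L_{a,b},\ |R|\ge k_0}\hat D(R)^2\le\frac1{k_0\nu^2}\sum_Ry_R^4\le6\beta\delta .
\]

Divide the members of $\mathcal L_{a,b}$ with $|R|<k_0$ into classes $\Lambda_k$ according to the condition $k\le|R|<2k$, where $k=1,2,4,\dots$. If $R\in\Lambda_k$, then $|R|+1\le2k$, so
\[
\beta\ge|\hat B(R)|>\frac\mu{\sqrt{2k}},\qquad\delta\ge|\hat D(R)|>\frac\nu{\sqrt{2k}} .
\]
A nonempty class thus has $\mu\nu/(2\beta\delta)<k<k_0$, which leaves at most $a+3b+1$ values of $k$. For each such class, apply the second assertion of Lemma~\ref{lem:spectrum} to $D$ and the first to $B$. The parameter $\sigma$ depends only on the class, so
\[
\sum_{R\in\Lambda_k}\hat D(R)^2\le C_m\delta\sigma\nu^{-\varepsilon}\le C_m\beta\delta\,\mu^{-1-\varepsilon}\nu^{-\varepsilon}.
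\]
Altogether, $\sum_{R\in\mathcal L_{a,b}}\hat D(R)^2\le C_m(a+b)\beta\delta\,\mu^{-1-\varepsilon}\nu^{-\varepsilon}$. Hence $\mathcal L_{a,b}$ contributes at most $C_m(a+b)2^{-\varepsilon(a+b)}\beta\delta$ to the left-hand side of~\eqref{eq:goal}. Summing over $a,b\ge1$ proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
\emph{Sufficiency of} (i). We may take $\alpha=(p+q)/2$, so that the sum in~\eqref{eq:range} equals $2^{-p-q}\sum_S\lambda_f(S)^p\lambda_g(S)^q$. Put $r=1+2\varepsilon\in(1,2]$. By~\eqref{eq:corner} and Fact~\ref{fact:basic}, we have $\lambda_f^p\lambda_g^q\le\lambda_f^r\lambda_g^2+\lambda_f^2\lambda_g^r$. By symmetry, it is enough to show that
\[
\Cov(f,g)\ge c\sum_S|S|^{1+r/2}|\hat f(S)|^r\hat g(S)^2
\]
for some $c=c(r)>0$. Apply Lemma~\ref{lem:induction} with exponent $r$ and $w(k)=ck^{1+r/2}$. Since $w(k)-w(k-1)\le2ck^{r/2}$, Theorem~\ref{thm:coordinate} bounds the left-hand side of~\eqref{eq:step} by $2cC_{r,2}\beta_i\delta_i$. The right-hand side is at least $(r-1)\beta_i\delta_i/8$. So $c=(r-1)/(16C_{r,2})$ works.

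\emph{Sufficiency of} (ii). By~\eqref{eq:chvatal} and Fact~\ref{fact:basic}, both $\sum_{S\ne\emptyset}|\hat f(S)|\hat g(S)^2$ and $\sum_{S\ne\emptyset}\hat f(S)^2|\hat g(S)|$ are at most $\Cov(f,g)$. When $p+q=3$, the AM--GM inequality gives $x^py^q\le(2-p)xy^2+(p-1)x^2y$ for $x,y\ge0$. Thus~\eqref{eq:range} holds with $c=1$.

\emph{Necessity.} Let $f=\mathrm{AND}_n=\prod_jx_j$ and $g=\mathrm{OR}_n=1-\prod_j(1-x_j)$. Then $\Cov(f,g)=4^{-n}$, and $|\hat f(S)|=|\hat g(S)|=2^{-n}$ for all $S\ne\emptyset$. At least half of all sets have $n/2\le|S|\le n$, so~\eqref{eq:range} forces $n^\alpha2^{(3-p-q)n}$ to be bounded. Hence either $p+q>3$, or $p+q=3$ and $\alpha\le0$. Finally, for $f=g=\Maj_n$, the term $S=[n]$ has order $n^{\alpha-(p+q)/2}$ by~\eqref{eq:majority}. This forces $\alpha\le(p+q)/2$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We have found the optimal order of the weight, but not the largest constant $c_*$ for which
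\[
\Cov(f,g)\ge c_*\sum_S|S|^2\hat f(S)^2\hat g(S)^2
\]
always holds. Theorem~\ref{thm:quadratic} gives $c_*\ge2/3$. For the pair $(\mathrm{AND}_n,\mathrm{OR}_n)$, the ratio of the covariance to the sum is $2^{n+2}/(n(n+1))$, which equals $8/3$ for both $n=2$ and $n=3$. Thus $c_*\le8/3$. We expect equality, but have not proved it.

Exponents outside the range $p,q>1$ can be settled apart from one segment and its mirror image. By symmetry, assume $0<p\le q$. If $p<1$, then~\eqref{eq:range} fails for $f=\mathrm{AND}_n$ and $g=x_1$. If $p=1$ and $q\le2$, the proof of Theorem~\ref{thm:range} shows that~\eqref{eq:range} holds exactly when $q=2$ and $\alpha\le0$. If $p=1$ and $q>2$, the pair $(\mathrm{AND}_n,\Maj_n)$ forces $\alpha\le q/2$. For $q>3$ this condition is also sufficient. Indeed, Fact~\ref{fact:basic}, Theorem~\ref{thm:coordinate} for the pair $(g,g)$ with exponents $(q/2,q/2)$, and the singleton terms of~\eqref{eq:chvatal} give
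\[
\sum_S|S|^{q/2}|\hat f(S)||\hat g(S)|^q
\le\frac12\sum_i\beta_i\sum_{S\ni i}|S|^{q/2-1}|\hat g(S)|^q
\le C_q\sum_i\beta_i\delta_i^2\le8C_q\,\Cov(f,g).
\]
We do not know whether $\alpha=q/2$ is admissible when $p=1$ and $2<q\le3$.

\end{document}
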